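\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\vec}[1]{\bm{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\N}{\mathbf N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\title{Bow shocks of weak type with a sonic line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct steady potential flows with a weak-type bow shock ahead of a smooth blunt convex wedge, for every supersonic Mach number and every asymptotic half-angle from zero up to and including the critical angle. Below the sonic angle the subsonic nose region is followed by a sonic line and an unbounded supersonic region without further shocks. We also show that such flows, unlike subsonic ones, need not be univalent.
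\end{abstract}

\maketitle

\section{Introduction}

A uniform supersonic stream hitting a symmetric sharp wedge of half-angle $\theta_w$ can be turned by a straight attached shock only if $\theta_w$ does not exceed the \emph{critical angle} $\theta_c$. Below that angle there are two such shocks. The flow behind the strong-type one is always subsonic. Behind the weak-type one, which is the one normally observed, it is subsonic only in a narrow range $\theta_*<\theta_w<\theta_c$. For every $\theta_w$ below the \emph{sonic angle} $\theta_*$ it is supersonic.

Once the tip is rounded, the shock stands off from the body and the gas comes to rest at the nose. If this \emph{bow shock} tends to the weak type at infinity and $\theta_w<\theta_*$, the gas must pass through the speed of sound on its way downstream. This is the familiar picture of supersonic blunt-body flow, a free boundary problem for an equation of mixed type. It has been studied in hodograph variables since Frankl \cite{frankl} and Guderley \cite{guderley}, and numerically by continuation from an assumed analytic shock \cite{garabedian}.

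The existence theorems known to us all concern flows that are subsonic everywhere behind the detached shock. Chen, Christoforou and Jegdi\'c \cite{ccj} treat a sharp wedge in a bounded domain. Bae and Xiang \cite{baexiang} treat given blunt wedges at large Mach number, with strong type at infinity. The closest work is that of Elling \cite{elling}, who obtains weak-type bow shocks for infinitely many convex wedges by prescribing the image of the wall in the mass flux plane. His construction needs $\theta_*<\theta_w<\theta_c$ (see Remark \ref{rem:range}). He also proves that subsonic flows of this kind are \emph{univalent}: no velocity is attained twice. For related attached shocks, see \cite{wang,liqian} on the reconstruction of a wedge from a given shock with supersonic downstream flow, \cite{hu} for an approximate hodograph solution, and \cite{lai} for local flow behind a sonic shock.

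Here we cover the whole range $0\le\theta_w\le\theta_c$, for all Mach numbers. To our knowledge this is the first existence proof for a global bow shock flow with a sonic line. As in \cite{elling}, the wedge is produced by the construction rather than given in advance. Sections \ref{sec:eq} and \ref{sec:polar} fix the notation. The theorems and the plan of their proofs are in section \ref{sec:main}.

\section{Equations}\label{sec:eq}

We consider steady planar irrotational flow of a polytropic gas with exponent $\gamma>1$. The velocity $\vec u=(u^x,u^y)$ is identified with the complex number $u=qe^{i\theta}$, and $\perp$ denotes counterclockwise rotation by $\pi/2$. The upstream state has velocity $\vec u_i=(U,0)$, density $\varrho_i$, sound speed $c_i$ and Mach number $M_i=U/c_i>1$. Put $m=\varrho_iU$. The relations
\[
\frac{q^2}2+\frac{c^2}{\gamma-1}=\frac{U^2}2+\frac{c_i^2}{\gamma-1},\qquad c^2=c_i^2(\varrho/\varrho_i)^{\gamma-1}
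\]
make $\varrho$ and $M^2=q^2/c^2$ analytic functions of $q^2$, with $d\varrho/\varrho=-M^2dq/q$. The Mach number $M$ increases with $q$ and equals $1$ at a speed $q_*$. With mass flux $\vec j=\varrho\vec u$ the equations are
\begin{equation}\label{eq:euler}
\nabla\cdot\vec j=0,\qquad\nabla^\perp\cdot\vec u=0 .
\end{equation}
The first can be written $\A:\nabla\vec u=0$, where $\A=\mathbf I-c^{-2}\vec u\vec u^T$. Velocity potential and stream function are defined by
\begin{equation}\label{eq:potentials}
d\phi=u^xdx+u^ydy,\qquad d\psi=j^xdy-j^ydx .
\end{equation}
The slip condition says that $\psi$ is constant on the wall. We take $\psi=0$ on the wall and on the symmetry axis.

\section{Shock polars}\label{sec:polar}

For a shock $x=h(y)$ write $h'=\tan s$. The downstream normal is $\vec n=(\cos s,-\sin s)$, and superscripts $n,t$ denote components along $\vec n,\vec n^\perp$. The shock relations are
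\begin{equation}\label{eq:rh}
\varrho u^n=\varrho_iu_i^n=m\cos s,\qquad u^t=u_i^t=U\sin s .
\end{equation}
A shock is \emph{admissible} if $\varrho>\varrho_i$, and then $0<u^n<c$.

We use the following known facts \cite{ellingsonic,ellingpolar}, collected in \cite[section 4]{elling}. For $|s|<s_v=\arccos(1/M_i)$ there is exactly one admissible downstream velocity $\vec P(s)$. The \emph{polar} $s\mapsto\vec P(s)$ is a regular analytic mirror-symmetric curve, with limits $\vec P(\pm s_v)=\vec u_i$. Let $q_P,\theta_P$ be its modulus and angle. There are $0<s_c<s_*<s_v$ with
\begin{equation}\label{eq:polar}
\theta_P'>0\text{ on }[0,s_c),\quad\theta_P'<0\text{ on }(s_c,s_v),\quad q_P'>0\text{ on }(0,s_v),\quad q_P(s_*)=q_* .
\end{equation}
The critical and sonic angles are $\theta_c=\theta_P(s_c)<\pi/2$ and $\theta_*=\theta_P(s_*)$. For $\theta_w\in[0,\theta_c]$ let $s_w$ be the point of $[s_c,s_v]$ with $\theta_P(s_w)=\theta_w$. Put $q^w(\theta_w)=q_P(s_w)$, the speed behind the weak-type shock.

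\section{Main theorems}\label{sec:main}

\begin{definition}
A \emph{bow shock flow} consists of even functions $h^S<h^W$ in $C^\infty(\RR)$ and a mirror-symmetric solution $\vec u\in C^\infty(\overline\Omega)$ of \eqref{eq:euler} in
\[
\Omega=\{h^S(y)<x<h^W(y)\},
\]
such that the slip condition holds on the wall $x=h^W(y)$ and $x=h^S(y)$ is an admissible shock. It is \emph{weak-at-infinity with angle $\theta_w$} if $\vec u\to\vec P(s_w)$ as $y\to+\infty$ in $\overline\Omega$. The inclination of the wall then tends to $\theta_w$.
\end{definition}

\begin{definition}\label{def:speed}
Let $\max\{\theta_w,\theta_*\}<\theta_1<\pi/2$. A \emph{speed law} is a smooth function $Q$ on $[\theta_1,\pi/2]$ such that
\begin{equation}\label{eq:Q}
0<Q(\theta)<q_*\ \text{ for }\theta<\pi/2,\qquad Q(\theta)>q^w(\theta)\ \text{ for }\theta\le\theta_c,
\end{equation}
and which extends smoothly to an odd function of $\pi/2-\theta$ with $Q'(\pi/2)<0$.
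\end{definition}

An example is $Q=\frac12q_*\cos\theta$ with any $\theta_1>\theta_c$.

\begin{theorem}\label{th:main}
Let $\gamma>1$, $\varrho_i,c_i>0$, $M_i>1$ and $\theta_w\in[0,\theta_c]$. For every speed law $Q$ there is a bow shock flow, weak-at-infinity with angle $\theta_w$, with the following properties.
\begin{enumerate}
\item[(i)] Wedge and shock are strictly convex: $(h^W)''>0$ and $(h^S)''>0$ on $\RR$.
\item[(ii)] The shock is analytic, and $\vec u$ is analytic in $\Omega$ and up to the shock.
\item[(iii)] If $\theta_w\ge\theta_*$, the flow is subsonic in $\overline\Omega$. If $\theta_w<\theta_*$, the sonic set in $y\ge0$ is a single analytic arc from the wall to the shock. The flow is subsonic on its bounded side and supersonic on the other.
\item[(iv)] At the wall point with inclination $\theta\in[\theta_1,\pi/2]$ the speed is $Q(\theta)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:range}
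The range of $\theta_w$ is optimal, because a limit of $\vec u$ at infinity must lie on the polar. Theorem 2 of \cite{elling} is stated for $0<\theta_w<\theta_c$. However, its flows are subsonic, and its construction starts from a subsonic weak-type point of the polar \cite[Definition 2]{elling}. It therefore applies to $\theta_*<\theta_w<\theta_c$. For $\theta_w<\theta_*$ the limit $\vec P(s_w)$ is supersonic, so no subsonic flow is weak-at-infinity. Within the subsonic range, Theorem \ref{th:main} adds convexity of the shock and $C^\infty$ smoothness at the two points on the axis, where \cite{elling} has $C^1$.
\end{remark}

\begin{remark}
We do not solve the direct problem, in which the whole wedge is given. By (iv) there is an infinite-dimensional family of flows, even up to dilation. But the shape of the wedge is determined by the proof, and its sides bend very slowly where the flow is supersonic.
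\end{remark}

The univalence theorem \cite[Theorem 1]{elling} does not extend to the whole range.

\begin{theorem}\label{th:fold}
If $(3-\gamma)M_i^2>4$, there is $\theta_u>0$ such that $(x,y)\mapsto\vec u$ is not injective on $\Omega$ for any bow shock flow that is weak-at-infinity with angle $\theta_w\in[0,\theta_u)$.
\end{theorem}

So no method confined to the velocity plane can prove Theorem \ref{th:main}. We use that plane only for the nose, where we follow \cite{elling} in prescribing a hodograph domain with a corner on the polar (sections \ref{sec:hodo}--\ref{sec:inj}). Our corner is very thin, which makes the shock bend slowly as a function of $\log y$. For an analytic shock that bends slowly enough, the Cauchy--Kovalevskaya solution reaches all the way to the streamline $\psi=0$, whatever the type of the equation (section \ref{sec:far}). This carries the flow across the sonic line.

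The main obstacle is to join the two parts. An analytic shock cannot be modified locally, and a correction obtained from an elliptic problem has no reason to extend analytically past the sonic point. Section \ref{sec:cont} produces corrections that extend along the entire rest of the polar, with uniform bounds. The theorems are proved in sections \ref{sec:proof} and \ref{sec:fold}.

\section{Analytic Cauchy problems}

We use the Cauchy--Kovalevskaya theorem in the following quantitative form.

\begin{proposition}[Nirenberg \cite{nirenberg}, Nishida \cite{nishida}]\label{prop:ck}
Let $O\subset\CC$ be open and convex, of diameter at most $2$, and let $\xi_0\in O$. Let the matrix $\N$ and the vector $f$ be holomorphic and bounded by $C_0$ for $|w|<3$, $|\tau|<1$, $\xi\in O$. Let $w_0$ be holomorphic with $|w_0|\le1$ for $|\tau|<1$. If $\epsilon>0$ is small enough, depending only on $C_0$ and the size of the system, then
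\[
w_\xi=\epsilon\big(\N(w,\tau,\xi)w_\tau+f(w,\tau,\xi)\big),\qquad w(\tau,\xi_0)=w_0(\tau)
\]
has a unique holomorphic solution on $\{|\tau|<\frac12\}\times O$, and $|w|\le2$. If the problem depends holomorphically on a parameter, so does $w$.
\end{proposition}

This is the theorem of \cite{nishida} for the scale of bounded holomorphic functions on discs in $\tau$, applied along segments from $\xi_0$. Holomorphy in $\xi$ and in parameters is inherited from the Picard iterates.

\section{Equations in the hodograph plane}\label{sec:hodo}

For subsonic $u$ define
\[
z=u\exp\int_0^q\big(\sqrt{1-M^2}-1\big)\frac{dq}q,\qquad a=\frac{\sqrt{1-M^2}}\varrho .
\]
The map $u\mapsto z$ is an analytic diffeomorphism that preserves $\theta$. The functions $u/z$, $\varrho$ and $a$ are analytic in $|z|^2$. Since $\varrho=\varrho_0(1-\frac12M^2+O(M^4))$ at $z=0$,
\begin{equation}\label{eq:a4}
a=\varrho_0^{-1}+O(|z|^4).
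\end{equation}
With $X=x+iy$, \eqref{eq:potentials} reads
\begin{equation}\label{eq:dX}
dX=\bar u^{-1}\big(d\phi+i\varrho^{-1}d\psi\big).
\end{equation}
Regard $\phi,\psi$ as functions of $z=z_1+iz_2$. The right side of \eqref{eq:dX} is closed exactly when Chaplygin's equations hold (see \cite{bers}):
\begin{equation}\label{eq:cr}
\phi_1=-a\psi_2,\qquad\phi_2=a\psi_1 .
\end{equation}
They keep this form in any holomorphic coordinate. On a simply connected domain they are equivalent to
\[
L\psi:=\operatorname{div}(a\nabla\psi)=0 .
\]
The Jacobian of $z\mapsto X$ is $-a|\nabla\psi|^2/(\varrho q^2)$. Where it is nonzero, the local inverse solves \eqref{eq:euler}.

Near a subsonic point of the polar, extend $s\mapsto z(\vec P(s))$ holomorphically to obtain a coordinate $\zeta=s+i\nu$. The polar is $\nu=0$, with $\nu>0$ on its left. We impose
\[
B\psi:=a\psi_\nu+b\psi_s=0\quad\text{on }\nu=0,\qquad b=\varrho_i^{-1}\tan s .
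\]
By \eqref{eq:cr} this means $\phi_s=b\psi_s$. By \eqref{eq:rh} we have $\bar u\,\vec n^\perp=U\sin s+i\varrho^{-1}m\cos s$, so \eqref{eq:dX} gives
\begin{equation}\label{eq:Xs}
X_s=\frac{\psi_s}{m\cos s}\,\vec n^\perp,\qquad y_s=\frac{\psi_s}m .
\end{equation}
Thus, where $\psi_s\neq0$, the polar is mapped to a curve with normal $\vec n(s)$ and velocity $\vec P(s)$, which is an admissible shock.

\section{Corner solution and domain}\label{sec:corner}

If $\theta_w=\theta_c$, put $s_0=s_c$. Otherwise choose $s_0$ with
\[
s_c<s_0<\min\{s_w,s_*\},\qquad\theta_P(s_0)<\theta_1 .
\]
Write $\theta_0=\theta_P(s_0)$. Near $s_0$ we use polar coordinates $\zeta=s_0-re^{-i\omega}$. The ray $\omega=0$ is the part of the polar that leads back to the normal point $s=0$. Points outside this chart count as having large $r$. Let $\mathbb D_r=\{s\in\CC:|s-s_0+r|<r/2\}$. All holomorphic functions of $s$ below are real on the real axis.

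\begin{proposition}\label{prop:cauchy}
There are $r_0\in(0,1)$ and $\omega_1\in(0,\pi/4)$ with the following property. If $0<r\le r_0$ and $Y$ is bounded and holomorphic on $\mathbb D_r$, then the Cauchy problem
\[
L\psi=0,\qquad\psi=Y\ \text{ and }\ B\psi=0\ \text{ on }\nu=0
\]
has an analytic solution $\cC Y$ near the arc $\{r\}\times[0,\omega_1]$. On that arc
\begin{equation}\label{eq:Cest}
r^k|\nabla^k\cC Y|\le C(k)\sup_{\mathbb D_r}|Y|\qquad(k\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Put $s=s_0-r+r\tau/4$ and $\nu=\epsilon r\xi/4$. Then $w=(\psi,r\psi_s,r\psi_\nu)$ satisfies a linear system as in Proposition \ref{prop:ck}, with coefficients bounded uniformly in $r$. Its data are bounded by $C\sup|Y|$. We get a holomorphic solution for $|s-s_0+r|<r/8$ and $|\nu|<\epsilon r/4$. Cauchy's estimates give \eqref{eq:Cest}.
\end{proof}

By uniqueness, the solutions for different $r$ fit together. For $\mu>0$ define
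\[
Y^0=(s_0-s)^{-\mu},\qquad\psi^0=\cC Y^0=r^{-\mu}\Psi(r,\omega).
\]
After the rescaling in the proof, $r^\mu Y^0$ is independent of $r$ and the coefficients are holomorphic in $r$ near $0$. So $\Psi$ is analytic up to $r=0$. At $r=0$ the equation is Laplace's, and
\begin{equation}\label{eq:Psi}
\Psi(0,\omega)=\frac{\sin(\beta-\mu\omega)}{\sin\beta},\qquad\cot\beta=\frac ba\Big|_{s_0},\quad0<\beta<\frac\pi2 .
\end{equation}
Fix $\mu$ so large that $\omega_0:=\beta/\mu<\omega_1/2$. Section \ref{sec:proof} imposes one more lower bound on $\mu$, which depends only on $s_0$ and $s_w$.

After shrinking $r_0$, we have $\Psi_\omega<0$ on $[0,r_0]\times[0,2\omega_0]$. There $\Psi$ vanishes exactly on an analytic curve $\omega=\omega_W(r)$ with $\omega_W(0)=\omega_0$. Since $\log|z|+i\theta$ is holomorphic in $\zeta$, \eqref{eq:polar} gives $\theta_\nu=(\log|z|)_s>0$ and $(\log|z|)_\nu=-\theta_s\ge0$ at $s_0$. In the direction $\omega=\omega_0$ we therefore have
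\begin{equation}\label{eq:thetar}
\theta_r=-\theta_s\cos\omega_0+\theta_\nu\sin\omega_0>0\qquad\text{at }r=0 .
\end{equation}
So near $r=0$ the zero curve gives $q$ as a function of $\theta>\theta_0$. If $s_0>s_c$, this function exceeds $q^w(\theta)$, because the curve lies in $\nu>0$. Hence we can extend $Q$ smoothly to $(\theta_0,\pi/2]$, keeping \eqref{eq:Q}, so that the curve
\[
\cW=\{z:\ q=Q(\theta),\ \theta_0<\theta\le\pi/2\}
\]
coincides with the zero curve near $r=0$.

By \eqref{eq:Q}, $\cW$ does not meet the polar arc $0\le s\le s_0$. These two curves and the \emph{axis}, the real segment from $0$ to the normal point, bound a Jordan domain $D$ in the first quadrant, to the left of the polar. Shrink $r_0$ once more so that the disc $r\le r_0$ is subsonic, lies in $0<\theta<\theta_1$, and meets $D$ exactly in $0<\omega<\omega_W(r)$.

Finally we widen the corner at a scale $\delta<r_0/8$. Fix $\Xi\in C^\infty[1,\infty)$ with $\Xi(1)=1$, $\Xi'<0$ on $[1,2)$ and $\Xi=0$ on $[2,\infty)$. Put
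\[
\hat\omega(r)=\pi\quad(r\le\delta),\qquad\hat\omega(r)=\omega_W(r)+(\pi-\omega_W(r))\,\Xi(r/\delta)\quad(r\ge\delta),
\]
\[
\hat D=D\cup\{0<r<2\delta,\ 0<\omega<\hat\omega(r)\}.
\]
The boundary of $\hat D$ consists of the axis, the polar arc $\hat\cP=\{0<s<s_0+\delta\}$, and a smooth curve $\hat\cW\subset\{r\ge\delta\}$ that equals $\cW$ for $r\ge2\delta$. The union of $\hat D$ with its mirror image has smooth boundary at the normal point and, by Definition \ref{def:speed}, at $z=0$.

\section{Existence in the hodograph plane}

Let $H$ be the closure in $H^1(\hat D)$ of the smooth functions that vanish near the axis and near $\hat\cW$.

\begin{proposition}\label{prop:linear}
Let $f=(F,G)\in L^2(\hat D)\times L^2(\hat\cP)$ be supported in $r\le r_0$. There is a unique weak solution $v=\cG f\in H$ of $(L,B)v=f$, and $\cG$ is bounded. If $f$ is smooth, the odd extension of $v$ across the axis is smooth up to the boundary, except at the ends of $\hat\cP$ and its mirror image that lie off the axis.
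\end{proposition}

\begin{proof}
The weak formulation is
\[
E(v,g):=\int_{\hat D}a\nabla v\cdot\nabla g-\int_{\hat\cP}b\,g\,v_s\,ds=-\int_{\hat D}Fg-\int_{\hat\cP}Gg\,ds\qquad(g\in H).
\]
Extend $b$ smoothly to $\hat D$. The boundary term of $E$ equals $\int_{\hat D}d(bg)\wedge dv$, so $E$ is bounded on $H$. Since $b'>0$,
\begin{equation}\label{eq:coercive}
E(v,v)=\int_{\hat D}a|\nabla v|^2+\frac12\int_{\hat\cP}b'v^2\,ds\ \ge\ \int_{\hat D}a|\nabla v|^2 ,
\end{equation}
and the Lax--Milgram lemma applies. As $b$ is odd in $s$, the odd extension of $v$ is a weak solution in the doubled domain. Standard Dirichlet and oblique derivative regularity gives the rest.
\end{proof}

Solutions of $L\psi=0$ are analytic, also up to polar arcs on which $B\psi=0$ \cite[section 6.7]{morrey}.

For $0<r_1<\delta$ let $K_{r_1}$ be the closure of $\hat D$ with the sets $\{r<r_1\}$ and $\{r<r_0,\ \omega>2\omega_0\}$ removed.

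\begin{definition}\label{def:nose}
A \emph{nose solution} on $K_{r_1}$ with tolerance $\eta$ is a solution of $L\psi=0$, $B\psi=0$ with smooth odd extension across the axis, such that $\psi=0$ on $\hat\cW\cap\{r\ge2\delta\}$, $\psi\le0$ on the rest of $\hat\cW\cap K_{r_1}$, and
\begin{equation}\label{eq:nose}
|\psi-\psi^0|+r|\nabla(\psi-\psi^0)|\le\eta\,r^{-\mu}\qquad\text{for }r_1\le r\le3\delta .
\end{equation}
\end{definition}

Let $\chi(r)$ be a cutoff equal to $1$ for $r\le r_0/2$ and supported in $r<r_0$. Let $f_0$ be $-(L,B)(\chi\psi^0)$ for $r\ge r_0/2$ and zero elsewhere. Put $v_0=\cG f_0$.

\begin{proposition}\label{prop:base}
Given $\eta>0$, if $\delta$ is small enough then $\chi\psi^0+v_0$ is a nose solution with tolerance $\eta/2$ on every $K_{r_1}$.
\end{proposition}

\begin{proof}
Only \eqref{eq:nose} needs proof. The source $f_0$ lives in $\overline D$ and does not depend on $\delta$. By \eqref{eq:coercive} and the Poincar\'e and trace inequalities on $D$, $\|\nabla v_0\|_{L^2}$ is bounded independently of $\delta$. Dilate $\hat D\cap\{r<4\delta\}$ by $1/\delta$, which preserves this norm. The dilated domains and coefficients converge smoothly as $\delta\to0$, and $v_0=0$ on $\hat\cW$. So Poincar\'e's inequality and local elliptic estimates give
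\[
|v_0|+\delta|\nabla v_0|\le C\qquad\text{for }r\le3\delta,\ \omega\le2\omega_0,
\]
with $C$ independent of $\delta$. Take $\delta$ so small that $3C\le\frac12\eta(3\delta)^{-\mu}$.
\end{proof}

\section{Injectivity}\label{sec:inj}

\begin{proposition}\label{prop:inj}
There is $c_1>0$ such that the following holds if $\eta$, $\delta$ and $r_1/\delta$ are below fixed thresholds. Every nose solution on $K_{r_1}$ defines by \eqref{eq:dX} a subsonic bow shock flow in the strip $|y|<y_1:=c_1r_1^{-\mu}$, satisfying (i), (ii) and (iv) of Theorem \ref{th:main} there. The polar point $s$ is mapped to height $\psi(s)/m$, and $\psi(s_0-r_1)/m\ge y_1$.
\end{proposition}

\begin{proof}
1. \emph{The wall.} Let $r_1\le r\le3\delta$. By \eqref{eq:Psi} and \eqref{eq:nose}, $\psi_\omega<0$, $\psi>0$ at $\omega=0$, and $\psi\le0$ at $\omega=\min\{\hat\omega(r),2\omega_0\}$. So $\psi$ vanishes on a smooth curve $\omega=\tilde\omega(r)$ with
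\[
|\tilde\omega-\omega_0|+r|\tilde\omega'|=O(\eta+\delta),\qquad\tilde\omega=\omega_W\ \text{ for }r\ge2\delta .
\]
Let $\cW'$ be this curve continued by $\cW$. By \eqref{eq:thetar}, $\theta$ is a regular parameter on $\cW'$, decreasing from $\pi/2$ at $z=0$. Let $D'$ be the domain bounded by the axis, the polar, the \emph{cap} $\{r=r_1,\ 0\le\omega\le\tilde\omega\}$ and $\cW'$.

Let $\Gamma$ be the boundary arc formed by the axis, $\cW'$ and the cap, in this order. Along $\Gamma$, $\psi$ is first zero and then strictly increasing. By the strong maximum principle, Hopf's lemma and $B\psi=0$, all local extrema of $\psi$ in $\overline{D'}$ lie on $\Gamma$. Hence $\psi>0$ except on the axis and on $\cW'$.

2. \emph{$\nabla\psi\ne0$ on $\overline{D'}\setminus\{0\}$.} On the cap $\psi_\omega<0$. On $\cW'$ and the open axis, use Hopf's lemma. At any other critical point $p$, the leading Taylor term of $\psi-\psi(p)$ is a harmonic polynomial of degree $k\ge2$. If $p$ is on the polar, this polynomial satisfies the boundary condition with frozen coefficients. At the normal point $b=0$, so it is a multiple of $\Re\zeta^k$. That changes sign in the quadrant occupied by $D'$, contradicting $\psi>0$.

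For the remaining points we use a level set argument, as in \cite{alessandrini,elling}. Each component of $\{\psi>\psi(p)\}$ or $\{\psi<\psi(p)\}$ in $\overline{D'}$ contains a local extremum, so it meets $\Gamma$. As $\psi$ is monotone on $\Gamma$, both sets are connected, and so are their parts in $D'$.

At an interior point the polynomial has $2k$ sectors of alternating sign. At a polar point it does not vanish on $\nu=0$, since otherwise both its Cauchy data would vanish, so it has $k+1\ge3$ such sectors in $\nu>0$. Take short rays from $p$ in two sectors of equal sign that are separated by one of the opposite sign. Join them within the set of that sign. This gives a Jordan curve in $D'\cup\{p\}$ on which $\psi-\psi(p)$ has one sign, and which encloses points of the opposite sign. That contradicts the maximum principle.

3. \emph{The stagnation point.} The function $g=\psi/z_2$ is smooth, even in $z_2$, positive in the doubled domain near $0$, and zero on its boundary. It satisfies
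\[
\Delta g+\frac2{z_2}g_2+\nabla\log a\cdot\nabla g+\frac{(\log a)_2}{z_2}\,g=0 .
\]
If $z_2$ is read as the radius in $\RR^3$, this is an elliptic equation in $\RR^4$ with bounded coefficients. Hopf's lemma gives $g_1(0)>0$. So $\psi=A\Im z^2+O(|z|^3)$ with $A>0$.

By \eqref{eq:cr}, formula \eqref{eq:dX} can be written
\[
dX=i\,\bar u^{-1}\big((\varrho^{-1}-a)\psi_z\,dz+(\varrho^{-1}+a)\psi_{\bar z}\,d\bar z\big).
\]
The factor $\varrho^{-1}-a$ is divisible by $|z|^2$. In the equation
\[
2a\psi_{z\bar z}+a_z\psi_{\bar z}+a_{\bar z}\psi_z=0,
\]
both $a_z$ and $a_{\bar z}$ are divisible by $\bar z$, by \eqref{eq:a4}. So the Taylor series of $\psi_{z\bar z}$ at $0$ is divisible by $\bar z$. Since $\psi_{\bar z}(0)=0$, so is that of $\psi_{\bar z}$. By Borel's lemma, and because flat functions can be divided by $\bar z$, the quotient $\psi_{\bar z}/\bar z$ is smooth. Hence $X$ is smooth at $0$, with $dX=-2A\varrho_0^{-1}d\bar z$ there. We normalize $X(0)=0$. With step 2, $X$ is a local diffeomorphism on the closure of the doubled domain.

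4. \emph{Boundary values.} On the axis $y=0$ and $x$ is strictly monotone. On the polar $\psi_s\neq0$, by step 2 and $B\psi=0$, and so $\psi_s>0$. By \eqref{eq:Xs} the image is a graph $x=h^S(y)$ with $y=\psi/m$, $(h^S)'=\tan s$ and $(h^S)''>0$.

Along $\cW'$, starting from $0$, $\phi$ increases by \eqref{eq:cr} and Hopf's lemma, and $dX=e^{i\theta}d\phi/q$. The image is a graph $x=h^W(y)$ with $(h^W)'=\cot\theta$. Since $\theta$ is a regular decreasing parameter, $(h^W)''>0$, also at $y=0$.

On an arc $r=\text{const}\in[r_1,3\delta]$ we have $\phi_\omega=-ar\psi_r$. Integrate \eqref{eq:dX} from $\omega=0$, where $y=\psi/m$. Use \eqref{eq:Psi}, \eqref{eq:nose} and the identity $1/m=(b\sin\theta+\varrho^{-1}\cos\theta)/q$ contained in \eqref{eq:Xs}. This gives
\[
r^\mu y=\frac{a\sin\theta\,\cos(\beta-\mu\omega)+\varrho^{-1}\cos\theta\,\sin(\beta-\mu\omega)}{q\sin\beta}+O(\eta+\delta),
\]
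with $a,\varrho,q,\theta$ evaluated at $s_0$. The fraction is positive for $0\le\omega\le\omega_0$. So $c_1\le r^\mu y\le c_2$ on these arcs, with fixed $c_1,c_2>0$. In particular $y\ge y_1$ on the cap. If $r_1/\delta$ is small, then also $y<y_1$ on $\cW'\cap\{r\ge3\delta\}$, which contains the part $\theta\ge\theta_1$.

5. \emph{Injectivity.} Since $y$ has no critical points, $y>0$ off the axis. For $0<y_+<y_1$ the level set $\{y=y_+\}$ is a compact one-dimensional manifold with exactly two boundary points, one on the polar and one on $\cW'$. On each component $x$ is strictly monotone, so there are no closed components, and the level set is a single arc. Along it $d\psi=-j^ydx$ with $j^y>0$, and $\psi$ falls from $my_+$ to $0$. So $x$ increases from $h^S(y_+)$ to $h^W(y_+)$. Hence $X$ is a diffeomorphism onto $\{h^S\le x\le h^W\}$ for $0\le y<y_1$, and by symmetry for $|y|<y_1$. Its inverse is the required flow.
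\end{proof}

From now on $\eta$ and $\delta$ are fixed so that Propositions \ref{prop:base} and \ref{prop:inj} apply. Constants may depend on them.

\section{Continuation along the polar}\label{sec:cont}

We now show that the trace of a nose solution can follow any function close to $Y^0$, up to an error that stays holomorphic and bounded far beyond the subsonic region. The device is the classical splitting of a Cauchy integral, as in the theorems of Cousin and Runge. Let $\Sigma_{r_1}$ be the union of the closed discs $\overline{\mathbb D_r}$ for $r_1\le r\le\delta/2$. It is a compact subset of $\Re s<s_0$.

\begin{proposition}\label{prop:cont}
There are $\varepsilon_1,C_1>0$ and $\delta_1\in(0,\delta/32)$ with the following property. Let $0<r_1<\delta/32$, and let $Z$ be holomorphic near $\Sigma_{r_1}$, with $|Z-Y^0|\le\varepsilon_1$ on $\Sigma_{r_1}$. Then there is a nose solution on $K_{r_1}$ with
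\[
\psi=Z+R\qquad\text{for }\nu=0,\quad s_0-\delta/16\le s\le s_0-r_1,
\]
where $R$ is holomorphic near
\[
V=\{s_0-\delta/16\le\Re s\le2,\ |\Im s|\le\delta_1\}
\]
and $|R|+|R'|\le C_1$ on $V$. The constants do not depend on $r_1$ or $Z$.
\end{proposition}

\begin{proof}
1. Let $\chi_0(r)$ be a cutoff equal to $1$ near $r\le\delta/4$ and supported in $r<\delta/2$. Let $\chi_1(\omega)$ be equal to $1$ for $\omega\le2\omega_0$ and supported in $\omega<\omega_1$. For $Y$ holomorphic near $\Sigma_{\delta/4}$ put
\[
TY=\chi_1\cdot(L,B)(\chi_0\,\cC Y),
\]
extended by zero. This is a smooth pair supported in $\cK=\{\delta/4\le r\le\delta/2,\ 0\le\omega\le\omega_1\}$. By \eqref{eq:Cest}, each of its $C^k$ norms is at most a constant times $\sup_{\Sigma_{\delta/4}}|Y|$.

2. The polar segment $J=[s_0-\delta/8,\,s_0+\delta/2]$ has a neighbourhood that misses $\cK$ and the support of $f_0$. Consider the $v\in H$ that satisfy $(L,B)v=0$ in this neighbourhood. They form a Banach space, and their traces are analytic on $J$. The space is the union over $n\in\mathbb N$ of the closed, convex, symmetric sets
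\[
\{v:\ \sup_J|\partial_s^kv|\le n^{k+1}k!\ \text{ for all }k\},
\]
so by Baire's theorem one of these contains a ball about $0$. Hence there is $\delta_1\in(0,\delta/32)$ such that all traces extend holomorphically to a neighbourhood of the rectangle $J+i[-2\delta_1,2\delta_1]$, with bound $C\|v\|_{H^1}$ on it.

For any $\Lambda>0$ and $s$ inside the rectangle, Cauchy's formula gives
\[
v(s)=\frac1{2\pi i}\oint\frac{v(s')\,e^{\Lambda(s-s')}}{s'-s}\,ds'=\Pi v(s)+\Pi'v(s).
\]
Here $\Pi v$ is the integral over the right-hand side of the rectangle, and $\Pi'v$ the integral over the other three sides. The function $\Pi v$ is holomorphic for $\Re s<s_0+\delta/2$, and
\begin{equation}\label{eq:Pi}
|\Pi v(s)|\le Ce^{-\Lambda\delta/2}\|v\|_{H^1}\qquad\text{for }\Re s\le s_0 .
\end{equation}
The function $\Pi'v$ is holomorphic in the half-strip $\Re s>s_0-\delta/8$, $|\Im s|<2\delta_1$. On $V$, it and its derivative are bounded by $C(\Lambda)\|v\|_{H^1}$.

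3. By \eqref{eq:Pi}, for large $\Lambda$ the operator $T\Pi\cG$ has norm at most $\frac12$ on $L^2$ pairs supported in $\cK$. So we can solve
\[
f-T\Pi\cG f=-T(Z-Y^0-\Pi v_0).
\]
Put $v=v_0+\cG f$ and $Y=Z-Y^0-\Pi v$, so that $f=-TY$. For $\varepsilon_1\le1$, the norm $\|v\|_{H^1}$ is bounded independently of $\Lambda$, $Z$ and $r_1$. Hence $|Y|\le\varepsilon':=\varepsilon_1+Ce^{-\Lambda\delta/2}$ on $\Sigma_{r_1}$. It follows that $f$ is smooth, with each $C^k$ norm of size $O(\varepsilon')$.

4. On $K_{r_1}$ define
\[
\psi=\chi\psi^0+v_0+\cG f+\chi_0\,\cC Y .
\]
Since $\chi_1=1$ wherever $\chi_0\neq0$ in $K_{r_1}$, we have $(L,B)\psi=f+TY=0$. The last two terms of $\psi$ vanish on $\hat\cW$. By \eqref{eq:Cest} and elliptic estimates they add $O(\varepsilon')$ to the left side of \eqref{eq:nose}, uniformly in $r_1$. Fix $\Lambda$ large and $\varepsilon_1$ small. Then Proposition \ref{prop:base} shows that $\psi$ is a nose solution. For $r_1\le r\le\delta/16$ its trace is
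\[
Y^0+v+(Z-Y^0-\Pi v)=Z+\Pi'v .
\]
Take $R=\Pi'v$.
\end{proof}

\section{Slowly bending shocks}\label{sec:far}

Away from the axis we use $y$ and $\psi$ as independent variables. The shock is $\psi=my$ and the wall is $\psi=0$. By \eqref{eq:potentials},
\begin{equation}\label{eq:dx}
dx=(j^xdy-d\psi)/j^y,
\end{equation}
and the $x$ and $y$ derivatives become $D_x=-j^y\partial_\psi$ and $D_y=\partial_y+j^x\partial_\psi$. Conversely, let $\vec u(y,\psi)$ have $j^y>0$ and solve \eqref{eq:euler} with $\nabla$ replaced by $(D_x,D_y)$. The first equation says that the right side of \eqref{eq:dx} is closed. It therefore defines $x$, with $x_\psi<0$, and we recover a flow in the physical plane.

Let $y=y(t)$ be increasing, and put $\ell=y/y'$ and $\xi=\psi/(my)\in[0,1]$. Then
\[
my\,(D_x,D_y)=\vec k\,\partial_\xi+(0,m\ell)\,\partial_t,\qquad\vec k=(-j^y,\ j^x-m\xi).
\]
In \eqref{eq:euler} the matrix multiplying $\vec u_\xi$ has rows $\A\vec k$ and $\vec k^\perp$. Up to nonzero factors its determinant is
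\begin{equation}\label{eq:det}
\vec k\cdot\A\vec k=(\varrho q-m\xi\cos\theta)^2+(1-M^2)\,m^2\xi^2\sin^2\theta .
\end{equation}
We claim that this is positive for $\vec u=\vec P(s)$, $0<s<s_v$, and $0\le\xi\le1$. By \eqref{eq:rh}, $\vec j-\vec j_i=(\varrho-\varrho_i)u^t\vec n^\perp$, so
\[
\varrho q-m\cos\theta=(\varrho-\varrho_i)(u^t)^2/q>0 .
\]
This settles the case $M\le1$. If $M>1$, then \eqref{eq:det} decreases in $\xi$. At $\xi=1$ the vector $\vec k=(\vec j-\vec j_i)^\perp$ is a nonzero multiple of $\vec n$, and $\vec n\cdot\A\vec n>0$ because $u^n<c$. The claim follows.

Near such states, a shock with $s=\sigma(t)$ thus leads to the Cauchy problem
\begin{equation}\label{eq:far}
\vec u_\xi=\ell(t)\,\N(\vec u,\xi)\,\vec u_t,\qquad\vec u(t,1)=\vec P(\sigma(t)),
\end{equation}
with $\N$ analytic. Nothing special happens at $M=1$. For a solution, \eqref{eq:dx} gives $dx/dy=\cot\theta$ on $\xi=0$, and $dx/dy=(j^x-m)/j^y=\tan\sigma$ on $\xi=1$. So the slip condition and the shock relations hold.

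\begin{proposition}\label{prop:far}
Let $I\subset(s_c,s_v)$ be a compact interval and $\iota>0$. The following holds for all sufficiently small $\epsilon>0$. Let $\bar t\in\RR$, and let $\sigma,\ell$ be holomorphic on $|t-\bar t|<1/\epsilon$ and real on the real axis, with
\[
\sigma(\bar t)\in I,\qquad0<\sigma'(\bar t)\le\epsilon^2,\qquad|\sigma'|\le4\sigma'(\bar t),\qquad|\ell|\le2 .
\]
Then \eqref{eq:far} has an analytic solution near $\{\bar t\}\times[0,1]$. On this segment
\[
|\vec u-\vec P(\sigma(\bar t))|\le\iota,\qquad0<\theta<\pi/2,\qquad\theta_t<0<q_t .
\]
\end{proposition}

\begin{proof}
Put $t=\bar t+\tau/\epsilon$ and $\vec u=\vec P(\sigma(\bar t))+\lambda w$, where $\lambda=C\sigma'(\bar t)/\epsilon\le C\epsilon$. Choose $C$, depending on $I$, so that $|w(\tau,1)|\le1$ for $|\tau|<1$. The equation becomes
\[
w_\xi=\epsilon\,\ell\,\N\big(\vec P(\sigma(\bar t))+\lambda w,\ \xi\big)\,w_\tau .
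\]
For small $\epsilon$, Proposition \ref{prop:ck} applies with $O$ a fixed thin convex neighbourhood of $[0,1]$. It gives $|w|\le2$ for $|\tau|<\frac12$. By the equation and Cauchy's estimates, $w_{\tau\xi}=O(\epsilon)$ at $\tau=0$. Since $\vec u_t=\lambda\epsilon w_\tau$, integration from $\xi=1$ gives, at $t=\bar t$,
\[
\vec u=\vec P(\sigma(\bar t))+O(\epsilon),\qquad\vec u_t=\sigma'(\bar t)\big(\vec P'(\sigma(\bar t))+O(\epsilon)\big).
\]
The inequalities now follow from \eqref{eq:polar} and compactness of $I$.
\end{proof}

\section{Existence of the flow}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\theta_w=\theta_c$, apply Proposition \ref{prop:inj} to $\chi\psi^0+v_0$ and let $r_1\to0$. This gives a subsonic flow for all $y$. Since $y$ is bounded on each set $r\ge r_1$, we have $\vec u\to\vec P(s_c)$ as $y\to+\infty$. So assume $\theta_w<\theta_c$ and put $\alpha=s_w-s_0>0$.

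1. \emph{Choice of the shock.} Fix $s_-\in(s_c,s_0)$. For $k\ge0$ let
\[
I_k=[s_-,\ s_w-2^{-k-1}\alpha]\subset(s_c,s_v),
\]
and let $\epsilon_k\le\frac12$ be admissible in Proposition \ref{prop:far} for $I_k$ and $\iota=1/(k+1)$. These numbers do not depend on $\mu$. We require $\kappa_0:=1/\mu\le\epsilon_0$, which is the lower bound announced in section \ref{sec:corner}. For a decreasing sequence $\kappa_0>\kappa_1>\dots>0$ define the entire function
\[
\sigma(t)=s_0-e^{-t/\mu}+\sum_{j\ge1}2^{-j}\alpha\,(1-e^{-\kappa_jt}).
\]
On the real axis $\sigma'>0$, and $\sigma\to s_w$ as $t\to+\infty$. Write $\sigma'=\sum_{j\ge0}g_j$, where $g_j$ is the term proportional to $e^{-\kappa_jt}$.

We choose $t_0>0$, then $r_1$, then $\kappa_1,\kappa_2,\dots$, and we put $t_k=\kappa_k^{-1/2}$ for $k\ge1$. The aim is that $t_k$ increases to $\infty$ and that, for $\bar t\in[t_k,t_{k+1}]$ and complex $t$ with $|t-\bar t|<1/\epsilon_k$,
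\begin{enumerate}
\item[(a)] $\sigma(\bar t)\in I_k$ and $\sigma(\bar t)\ge s_0-\delta/32$,
\item[(b)] $|\sigma'(t)|\le4\sigma'(\bar t)$,
\item[(c)] $\sigma'(\bar t)\le\min\{\epsilon_k^2,\ \epsilon_k\delta_1/4\}$,
\item[(d)] $C_1|e^{-t}|\le\frac18$.
\end{enumerate}
All of this holds if $t_0$ is large and each $\kappa_k$ is small relative to the earlier choices, as we now check.

For (a), we have $\sigma(\bar t)\ge s_0-e^{-t_0/\mu}$, and we take $e^{-t_0/\mu}<\min\{\delta/32,\,s_0-s_-\}$. Using $1-e^{-x}\le x$ for the terms $j>k$, and $\kappa_{k+1}\le\frac14$,
\[
\sigma(\bar t)\le s_w-2^{-k}\alpha+2^{-k}\alpha\,\kappa_{k+1}t_{k+1}\le s_w-2^{-k-1}\alpha .
\]
For (b), take $\kappa_k\le\epsilon_k$. Then $|g_j(t)|\le e\,g_j(\bar t)$ for $j\ge k$. If $k\ge1$, there is $C_k'$ independent of $\kappa_k$ with
\[
\frac{\sum_{j<k}|g_j(t)|}{g_k(\bar t)}\le C_k'\,\kappa_k^{-1}\exp\big(-(\kappa_{k-1}-\kappa_k)\kappa_k^{-1/2}\big),
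\]
and this is at most $1$ for small $\kappa_k$. Since $e+1<4$, (b) follows. The same bound gives $\sigma'(\bar t)\le2\alpha\kappa_k$ for $k\ge1$, while for $k=0$ we have $\sigma'(\bar t)\le\kappa_0e^{-\kappa_0t_0}+\alpha\kappa_1$. This yields (c). Finally, (d) holds if $C_1e^{1/\epsilon_k-t_k}\le\frac18$.

After $t_0$ is fixed, take $r_1<e^{-t_0/\mu}$ so small that Proposition \ref{prop:inj} applies and
\begin{equation}\label{eq:overlap}
y_1=c_1r_1^{-\mu}>2e^{t_0}/m .
\end{equation}
As $\kappa_1\to0$, $\sigma$ converges locally uniformly to $s_0-e^{-t/\mu}$, uniformly in the later $\kappa_j$. The limit maps the strip $|\Im t|<\pi\mu/2$ conformally onto $\Re s<s_0$. So for small $\kappa_1$ we have $\sigma(t_0)<s_0-r_1$, and by Rouch\'e's theorem $\sigma$ has a holomorphic inverse near $\Sigma_{r_1}$ that is close to $-\mu\log(s_0-s)$. We take $\kappa_1$ so small that
\[
Z=\exp\circ\,\sigma^{-1}\quad\text{satisfies}\quad|Z-Y^0|\le\varepsilon_1\ \text{ on }\Sigma_{r_1}.
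\]

2. \emph{The nose.} Proposition \ref{prop:cont} gives a nose solution with trace $Z+R$. The function $R$ depends on all the $\kappa_j$, but its bound $C_1$ does not. Proposition \ref{prop:inj} gives a flow for $|y|<y_1$.

3. \emph{The far field.} Define
\[
y(t)=m^{-1}\big(e^t+R(\sigma(t))\big).
\]
On the discs of step 1, (b) and (c) give $|\sigma(t)-\sigma(\bar t)|\le\delta_1$ and $|\sigma'|\le1$. With (a) this shows $\sigma(t)\in V$. By (d), both $my$ and $my'$ differ from $e^t$ by at most $\frac18|e^t|$. So $|\ell|\le2$, and $y(t)$ increases to $\infty$ for real $t\ge t_0$.

Proposition \ref{prop:far} now applies at every $\bar t\ge t_0$. The local solutions agree near $\xi=1$ by uniqueness, hence on their overlaps by analyticity. We obtain an analytic solution of \eqref{eq:far} on $[t_0,\infty)\times[0,1]$ with
\begin{equation}\label{eq:mono}
0<\theta<\pi/2,\qquad\theta_t<0<q_t,\qquad\vec u\to\vec P(s_w)\ \text{ uniformly as }t\to\infty .
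\end{equation}

4. \emph{Matching.} Let $\sigma(t')=s_0-r_1$, so that $t'>t_0$. For $t_0\le t\le t'$, the shock of the nose flow has $s=\sigma(t)$ at height
\[
(Z+R)(\sigma(t))/m=y(t).
\]
By \eqref{eq:overlap} and Proposition \ref{prop:inj}, $y(t_0)<y_1\le y(t')$. So for $y(t_0)\le y<y_1$ the nose flow, written in the variables $(t,\xi)$, solves the same Cauchy problem \eqref{eq:far} near $\xi=1$. Both solutions are analytic for $0<\xi\le1$, so they coincide. Fix the constant of integration in \eqref{eq:dx} accordingly, and reflect across the axis. This gives a bow shock flow for all $y$, weak-at-infinity by \eqref{eq:mono}.

5. \emph{Properties.} In the far field $(h^S)'=\tan\sigma(t)$ and $(h^W)'=\cot\theta(t,0)$ have positive derivatives. With Proposition \ref{prop:inj} this proves (i), (ii) and (iv).

The nose flow is subsonic. Along each line $\xi=\text{const}$, the speed increases with $q_t>0$ from a subsonic value at $t_0$ to the limit $q_P(s_w)$. If $\theta_w\ge\theta_*$, this limit is at most $q_*$, and the flow stays subsonic. If $\theta_w<\theta_*$, each line crosses $q=q_*$ exactly once, and transversally. The crossings form an analytic graph over $0\le\xi\le1$. This proves (iii).
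\end{proof}

\section{Folds}\label{sec:fold}

\begin{proof}[Proof of Theorem \ref{th:fold}]
On the shock, $\mathbf H=\nabla\vec u$ is symmetric and satisfies $\A:\mathbf H=0$ and $\mathbf H\vec n^\perp=\dot s\,\vec P'(s)$, where $\dot s$ is the arclength derivative of $s$. Eliminating the entry $\vec n\cdot\mathbf H\vec n$ gives
\[
\det\mathbf H=-\dot s^2\,\frac{\vec P'\cdot\A\vec P'}{\vec n\cdot\A\vec n}.
\]
Write $v=u_i^n$ and $w=u^n$. Differentiating \eqref{eq:rh} and Bernoulli's relation gives
\[
\frac{dw}{dv}=\frac{w(c^2-v^2)}{v(c^2-w^2)},\qquad
\vec P'=\frac{v-w}{v(c^2-w^2)}\Big(u^t(c^2+vw)\,\vec n+v(c^2-w^2)\,\vec n^\perp\Big).
\]
The vector $\vec e$ in the large parentheses satisfies $\vec u\cdot\vec e=u^tc^2(v+w)$. Hence
\[
\vec e\cdot\A\vec e=-(c^2-w^2)\,\Delta(s),\qquad\Delta(s):=(u^t)^2(v^2-c^2)-v^2(c^2-w^2).
\]
So $\det\mathbf H$ has the sign of $\Delta(s)$ wherever $\dot s\ne0$.

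Clearly $\Delta(0)<0$. As $s\to s_v$, put $\varrho=\varrho_i(1+\varepsilon)$. Up to $O(\varepsilon^2)$,
\[
\frac{v^2}{c_i^2}=1+\frac{\gamma+1}2\varepsilon,\qquad\frac{w^2}{c_i^2}=1+\frac{\gamma-3}2\varepsilon,\qquad\frac{c^2}{c_i^2}=1+(\gamma-1)\varepsilon .
\]
Also $(u^t)^2=c_i^2(M_i^2-1)+O(\varepsilon)$. Therefore
\[
\Delta=\tfrac12c_i^4\big((3-\gamma)M_i^2-4\big)\varepsilon+O(\varepsilon^2).
\]
By hypothesis $\Delta>0$ on some interval $(s_u,s_v)$ with $s_u>s_c$. Put $\theta_u=\theta_P(s_u)$.

If $\theta_w<\theta_u$, then $s_w>s_u$. By symmetry and the limit at infinity, $s$ takes every value in $(-s_w,s_w)$ along the shock. By the mean value theorem there are shock points with $\dot s\ne0$ and either sign of $\Delta$. So $\det\nabla\vec u$ takes both signs in $\Omega$. A continuous injective map from a connected open subset of the plane into the plane has constant local degree, so $\vec u$ is not injective.
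\end{proof}

\end{document}
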